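\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}\newcommand{\pp}{\mathfrak p}
\newcommand{\bH}{\mathbf H}\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}\newcommand{\sd}{\sqrt{-d}}
\DeclareMathOperator{\PU}{PU}\DeclareMathOperator{\U}{U}
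\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\St}{St}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A classification up to conjugacy of $\RR$-Fuchsian\\
subgroups of Picard modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every imaginary quadratic field $K$, we determine the conjugacy classes in
the Picard modular group $\PU(1,2;\OO_K)$ of its maximal nonelementary
$\RR$-Fuchsian subgroups, which Parkkonen and Paulin classified up to
commensurability. We identify these subgroups as congruence groups in quaternion
algebras and give their coareas. We deduce that the number of classes with coarea
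at most $X$ is asymptotic to $c_K\,X(\log X)^3$, where $c_K$ is an explicit Euler
product. Each indefinite quaternion algebra over $\QQ$ accounts asymptotically
for a positive constant times $X\log X$ of them.
\end{abstract}

\section{Introduction}

The complex hyperbolic plane $\HH^2_\CC$ has two kinds of totally geodesic
surfaces: the complex lines, and the totally real ones, called $\RR$-planes. We
scale the metric so that the latter have curvature $-1$. A subgroup of a lattice
$\Ga$ in $\PU(1,2)$ is {\it $\CC$-Fuchsian} or {\it $\RR$-Fuchsian} if it
preserves a surface of the first or of the second kind. The conjugacy classes of
maximal $\RR$-Fuchsian subgroups with finite coarea correspond to the totally
real totally geodesic $2$-orbifolds of finite area, orientable or not, immersed
in $\Ga\bs\HH^2_\CC$.

The $\CC$-Fuchsian subgroups of the Picard modular groups were described by
Chinburg--Stover \cite{ChS}, M\"oller--Toledo \cite{MT} and Parkkonen--Paulin
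\cite{PPC}. The $\RR$-Fuchsian ones are the subject of \cite{PP}, which is our
starting point. There, as in later work on totally geodesic subspaces of
arithmetic ball quotients (see \cite{BBS} and its references), the classification
is up to commensurability. More is known for the Bianchi groups. The conjugacy
classes of their maximal Fuchsian subgroups were studied by Maclachlan--Reid
\cite{MR}, Vulakh \cite{Vul} and James--Maclachlan \cite{JM}, and Jung
\cite{Jung} and Lee \cite{Lee} proved for many fields that the number of classes
grows linearly with the coarea. In this paper, we classify up to conjugacy and
count the maximal nonelementary $\RR$-Fuchsian subgroups of the Picard modular
groups, with no assumption on the field. The global part of the argument follows
the spinor genus theory of Eichler and Kneser.

Let $K=\QQ(\sd)$, with $d>0$ squarefree. We denote by $D_K$, $\OO_K$, $\Cl_K$,
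$\Tr$ and $N$ its discriminant, ring of integers, class group, trace and norm. As
in \cite{PP}, let
$$
h(z)=|z_1|^2-\Re(z_0\ov{z_2}),\qquad \Ga_K=\PU(1,2)\cap\PGL_3(\OO_K),\qquad
Y_\Delta=\begin{pmatrix}0&0&1/\ov\Delta\\0&1&0\\\Delta&0&0\end{pmatrix}.
$$
Thus $\Ga_K$ is the projective image of the unitary group $\U(L)$ of the lattice
$L=\OO_K^3$ in $V=K^3$. For $\Delta\in\OO_K-\{0\}$, let $\Ga_{K,\Delta}$ be the
stabiliser in $\Ga_K$ of the $\RR$-plane fixed by $z\mapsto Y_\Delta\ov z$.
Theorems 1.1 and 1.2 of \cite{PP} show that every maximal nonelementary
$\RR$-Fuchsian subgroup has a rational conjugate commensurable with some
$\Ga_{K,\Delta}$, and compute the quaternion algebra of $\Ga_{K,\Delta}$.

For a prime $p$, let $K_p,\OO_p,V_p,L_p$ be the tensor products of $K,\OO_K,V,L$
with $\ZZ_p$. A {\it real form} of $V$ (or of $V_p$) is the fixed space $W$ of an
involution $\sigma:z\mapsto Y\ov z$, where $Y$ preserves $h$, has entries in $K$
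(or $K_p$) and satisfies $Y\ov Y=I_3$. It is a ternary quadratic space over $\QQ$
(or $\QQ_p$). A {\it type at $p$} is an orbit of $K_p^\times\U(L_p)$ on the real
forms of $V_p$. We denote by $\T_p$ the set of types at $p$ and by $\tau_\Delta$
the type of $Y_\Delta$, and we call the type of $I_3$ {\it trivial}. A type
$\tau\in\T_p$ has the following invariants.
\begin{itemize}
\item Its {\it sign} $\eps(\tau)$ is $1$ if $W$ is isotropic and $-1$ otherwise.
\item Its {\it cubic class} $\kappa(\tau)\in\Cl_K/\Cl_K^3$ is the class of the
ideal defined by $\det Y\in K_p^\times$.
\item Its {\it group} is $H(\tau)=\SO(W)\cap\U(L_p)$. We denote by
$\Theta(\tau)\subset\QQ_p^\times$ the group of spinor norms of $H(\tau)$,
including all squares.
\item Its {\it mass} $m(\tau)$ is the inverse of the volume of $H(\tau)$. Here
$\SO(W)=A_p^\times/\QQ_p^\times$ for a quaternion algebra $A_p$, and the image of
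the unit group of a maximal order has volume $1$ if $A_p$ splits and
$\frac1{p-1}$ otherwise.
\end{itemize}
A {\it global type} is a family $\tau=(\tau_p)_p$ of types, almost all trivial.
We define $\eps(\tau)$, $\kappa(\tau)$ and $m(\tau)$ as products over $p$. Let
$\D(\tau)$ be the finite set of positive squarefree integers $D$ such that, for
every $p$, the Hilbert symbol $(D,\cdot)_p$ is trivial on $\Theta(\tau_p)$. Each
maximal nonelementary $\RR$-Fuchsian subgroup of $\Ga_K$ determines a real form
of $V$ up to homothety, hence a global type. The following result is proved in
Section \ref{sec:global}.

\begin{theo}\label{theo:class}
A global type $\tau$ is the type of a maximal nonelementary $\RR$-Fuchsian
subgroup of $\Ga_K$ if and only if $\eps(\tau)=1$ and $\kappa(\tau)=1$. In this
case, the subgroups of type $\tau$ form exactly $|\Cl_K[3]|\cdot|\D(\tau)|$
conjugacy classes in $\Ga_K$, and they all have coarea
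$$
\frac{\pi\,m(\tau)}{6\,|\D(\tau)|}\;.
$$
Each of them is the intersection of $A^\times/\QQ^\times$ with an adelic
conjugate of $\prod_pH(\tau_p)$, where $A$ is the quaternion algebra over $\QQ$
ramified exactly at the primes $p$ with $\eps(\tau_p)=-1$.
\end{theo}

The classification is completed by the list of types, obtained in Section
\ref{sec:local} and in the Appendix. If $p$ splits in $K$, we write
$\Delta=(\Delta_1,\Delta_2)\in K_p=\QQ_p\times\QQ_p$.

\begin{theo}\label{theo:local}
Let $p$ be odd. The nontrivial types at $p$ are the $\tau_\Delta$ with
$\Delta\in\OO_p\cap K_p^\times$ and $n=v_p(dN(\Delta))\geq1$. Two of them,
$\tau_\Delta$ and $\tau_{\Delta'}$, are equal if and only if $\Delta'/\Delta$ is
a unit which is a square modulo $\ov\Delta\sd$. With $\eta$ the Legendre symbol
$\big(\frac{2\Tr\Delta}p\big)$, we have
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
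&m&\text{generators of $\Theta$ modulo squares}\\\hline
\text{trivial type}&1&\ZZ_p^\times\\
\eta\neq0&\frac12p^n(1+\eta p^{-1})&\ZZ_p^\times,\ p^n\\
\eta=0,\ p\text{ not split}&\frac12p^n(1-p^{-2})&-dN(\Delta)\\
\eta=0,\ p\text{ split}&\frac14p^n(1-p^{-2})&-2\Delta_1,\ -2\Delta_2
\end{array}
$$
The types at $2$ and their masses are those listed in Propositions
\ref{prop:reg} to \ref{prop:split}.
\end{theo}

We describe the groups $H(\tau)$ at $p=2$, but we do not tabulate their spinor
norms. These affect $|\D(\tau)|$ by a factor at most $8$, and play no role in the
next result.

Let $\cN_K(X)$ be the number of conjugacy classes of maximal nonelementary
$\RR$-Fuchsian subgroups of $\Ga_K$ with coarea at most $X$, and let
$\cN_{K,A}(X)$ be the number of those whose quaternion algebra is $A$. We
estimate them in Section \ref{sec:count}. Euler products are taken in increasing
order of the primes.

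\begin{theo}\label{theo:count}
As $X\to+\infty$, we have
$$
\cN_K(X)\sim\frac1{2\pi}\prod_p\Big(1-\frac1p\Big)^4Z_p\;\cdot\;X(\log X)^3,
$$
where $Z_p=\sum_{\tau\in\T_p}m(\tau)^{-1}$ is given by
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&p\text{ split}&p\text{ inert}&p\text{ ramified}\\\hline
p\neq2&1+\frac{8p^2}{(p-1)^3}&\big(\frac{p^2+1}{p^2-1}\big)^2&
1+\frac{4p^2}{(p-1)(p^2-1)}\\
p=2&151&\frac{49}9&\frac{34}3
\end{array}
$$
For every indefinite quaternion algebra $A$ over $\QQ$, we have
$$
\cN_{K,A}(X)\sim\frac6\pi\prod_p\Big(1-\frac1p\Big)^2Z_{p,A}\;\cdot\;X\log X,
$$
where $Z_{p,A}$ is the sum of $m(\tau)^{-1}$ over the types with sign $-1$ if $A$
ramifies at $p$, and with sign $1$ otherwise. Both products are positive.
\end{theo}

\begin{coro}\label{coro:intro}
Every indefinite quaternion algebra over $\QQ$ is the algebra of infinitely many
conjugacy classes of maximal nonelementary $\RR$-Fuchsian subgroups of $\Ga_K$.
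When all the classes are ordered by coarea, those of the groups $\Ga_{K,\Delta}$
have density zero.
\end{coro}

For comparison, \cite[Prop.~5.3]{PP} realises the algebras whose ramified primes
are ramified or inert in $\QQ(\sqrt{|D_K|})$.

\section{Real forms and their orthogonal groups}\label{sec:forms}

Let $\langle\cdot,\cdot\rangle$ be the sesquilinear form of $h$, linear in the
first variable, and let $(e_0,e_1,e_2)$ be the canonical basis. Let $F$ be $\QQ$
or $\QQ_p$, let $E=K\otimes F$, and let $\GU(E^3)$ be the group of similitudes of
$h$. If $g$ has similitude factor $c(g)$, then
$$
\mu(g)=\det g/c(g)\in E^\times
$$
has norm $c(g)$. Hence $\GU(E^3)=E^\times\U(E^3)$, the stabiliser of $L_p$ in
$\GU(V_p)$ is $\OO_p^\times\U(L_p)$, and the stabiliser of $L$ in $\GU(V)$ is
$\U(L)$.

In particular, every element of $\PU(1,2)\cap\PGL_3(K)$ is represented by a
unitary matrix over $K$. Replacing $W$ by $\lambda W$ multiplies $Y$ by
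$\lambda/\ov\lambda$. By Hilbert's Theorem 90, \cite[Prop.~4.1]{PP} may therefore
be stated as follows: {\it taking stabilisers is a bijection from the set of
homothety classes of real forms of $V$ to the set of maximal nonelementary
$\RR$-Fuchsian subgroups of $\Ga_K$.}

Nondegenerate ternary quadratic spaces $W$ over $F$ are classified up to
similarity by their even Clifford algebra $A$, and $\SO(W)=A^\times/F^\times$.
The spinor norm is induced by the reduced norm. The next lemma is a standard
consequence of the classification of Hermitian forms.

\begin{lemm}\label{lem:rational}
The map $W\mapsto A$ induces a bijection from the set of $\GU(E^3)$-orbits of
real forms to the set of isomorphism classes of quaternion algebras over $F$,
assumed indefinite if $F=\QQ$. The stabiliser of the homothety class of $W$ is
$E^\times\times\SO(W)$.
\end{lemm}

\begin{proof}
A similarity between real forms extends $E$-linearly to an element of
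$\GU(E^3)$. Conversely, a ternary space $W$, indefinite if $F=\QQ$, may be scaled
to have the determinant of $h$ modulo squares. Then $W\otimes E$ and $E^3$ have
the same dimension, the same determinant and, if $F=\QQ$, the same signature.
They are therefore isometric \cite[Ch.~10]{Sch}. The last claim holds since the
similitude group of $W$ is $F^\times\times\SO(W)$.
\end{proof}

The real form of $Y_\Delta$ is $\{(z_0,x_1,\Delta\ov{z_0}):z_0\in E,\ x_1\in F\}$,
with quadratic form $x_1^2-\frac12\Tr(\ov\Delta z_0^2)$. Diagonalising it as in
\cite[\S5]{PP} gives
\begin{equation}\label{eq:sign}
\eps(\tau_\Delta)=(2\Tr\Delta,\,dN(\Delta))_p
\end{equation}
if $\Tr\Delta\neq0$, and $\eps(\tau_\Delta)=1$ otherwise.

At every place, the form $\frac12\tr(\Xi\,\Xi')$ on $\mathfrak{so}(W)$ defines a
Haar measure on $\SO(W)$: we give volume $|\delta/4|^{1/2}$ to the parallelepiped
of a basis with Gram determinant $\delta$. By the product formula, the product of
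these measures is the Tamagawa measure. If $R$ is a maximal order of $A_p$, then
$R/\ZZ_p$ has Gram determinant $4$ or $4p^2$ up to a unit, according to whether
$A_p$ splits or not. Hence $R^\times/\ZZ_p^\times$ has volume $1-p^{-2}$ or
$(1-p^{-2})/(p-1)$. For this measure, we thus have
\begin{equation}\label{eq:vol}
\operatorname{vol}H(\tau)=(1-p^{-2})/m(\tau)\qquad(\tau\in\T_p).
\end{equation}
The group of the trivial type is $\PGL_2(\ZZ_p)$, which gives the first row of
the table in Theorem \ref{theo:local}.

If $p$ is odd, all unimodular ternary $\ZZ_p$-lattices are similar. Therefore
\begin{equation}\label{eq:trivial}
\text{if $p$ is odd and $W\cap L_p$ spans $L_p$ over $\OO_p$, then $W$ has
trivial type.}
\end{equation}
In particular, a real form of $V$ has trivial type at almost all primes.

\section{The space of local types}\label{sec:local}

Assume first that $p$ splits. The two factors of
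$V_p=\QQ_p^3\times\QQ_p^3$ are in duality, and the real forms are the graphs of
the symmetric isomorphisms between them. The first projection identifies
$\U(V_p)$ with $\GL_3(\QQ_p)$, and the real forms up to homothety with the
nondegenerate quadratic forms on $\QQ_p^3$ up to scalars. The matrix $Y_\Delta$
corresponds to
\begin{equation}\label{eq:splitform}
x_2^2-2\Delta_1x_1^2+\Delta_1\Delta_2x_0^2 .
\end{equation}
The group $\U(L_p)$ is the common stabiliser of $M=\ZZ_p^3$ and of
$M^+=M+\frac12\ZZ_pe_1$. For $p$ odd, the types are hence the similarity classes
of ternary $\ZZ_p$-lattices $M$, and $H(\tau)=\SO(M)$.

Assume now that $K_p$ is a field, with normalised valuation $v$. The group
$\U(V_p)$ and the involutions $\sigma$ act on the Bruhat--Tits tree, whose ends
are the isotropic lines (see \cite[\S\S1.15, 2.10]{Tits}). The vertices $x_k$,
$k\in\ZZ$, of the geodesic from $[e_0]$ to $[e_2]$ may be numbered so that the
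Heisenberg translation
\begin{equation}\label{eq:heis}
\begin{pmatrix}1&2\ov\zeta&w\\0&1&\zeta\\0&0&1\end{pmatrix},\qquad
w=N(\zeta)+t\sd,\quad(\zeta,t)\in K_p\times\QQ_p,
\end{equation}
fixes $x_k$ if and only if $v(w)\geq k$. The orbit of $x_0$ consists of the
vertices at even distance from $x_0$. Its stabiliser is a maximal compact
subgroup, transitive on the oriented geodesics through $x_0$. It is generated by
$Y_1$, the diagonal elements of $\U(L_p)$ and the translations with $v(w)\geq0$.
Since $v(w)\geq0$ means $(\zeta,t)\in\OO_p\times\ZZ_p$, this stabiliser is
$\U(L_p)$. It follows, by reducing to $z'=e_2$, that for primitive isotropic
$z,z'\in L_p$,
\begin{equation}\label{eq:gromov}
\text{the rays from $x_0$ to $[z]$ and to $[z']$ share a segment of length }
v(2\langle z,z'\rangle).
\end{equation}

\begin{lemm}\label{lem:tree}
If $p$ does not split, the type of $\sigma$ is some $\tau_\Delta$ with
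$\Delta\in\OO_p-\{0\}$ if and only if $\sigma$ moves $x_0$ or one of its
neighbours. The distance from $x_0$ to $\sigma x_0$ is then $2v(\Delta)$.
\end{lemm}

\begin{proof}
The involution of $Y_\Delta$ maps $x_k$ to $x_{-k-2v(\Delta)}$. Conversely,
choose an end $[z]$ in the direction of a moved neighbour if $\sigma x_0=x_0$,
and in a direction other than that of $\sigma x_0$ otherwise. The geodesic from
$[z]$ to $[\sigma z]$ contains $x_0$, so we may assume that $\sigma$ exchanges
$[e_0]$ and $[e_2]$. Its matrix is then a multiple of some $Y_\Delta$.
Conjugation by $Y_1$ changes $\Delta$ into $1/\ov\Delta$, so we may assume that
$\Delta\in\OO_p$.
\end{proof}

Let now $p$ be any prime, and let $\omega$ be the number of primes of $K$ above
$p$. For $\Delta\in\OO_p\cap K_p^\times$, with associated involution $\sigma$,
let
$$
f_\Delta(z)=-2\langle z,\ov\Delta\,\sigma z\rangle
=z_2^2-2\Delta z_1^2+N(\Delta)z_0^2,\qquad
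\cZ_\Delta=\{z\in L_p:h(z)=0,\ f_\Delta(z)\in\OO_p^\times\}.
$$
With $w$ as in \eqref{eq:heis}, we call the set of lines $[w:\zeta:1]$ with
$(\zeta,t)\in\OO_p\times\ZZ_p$ the {\it standard chart}. Let $\nu$ be the
invariant measure on $\U(L_p)[e_2]$ giving measure $1$ to this chart. By
invariance under translations, it equals $d\zeta\,dt$ there. Let $\nu_\Delta$ be
the measure of the set of lines $[z]$ with $z\in\cZ_\Delta$ and $f_\Delta(z)$ a
square.

\begin{lemm}\label{lem:key}
Let $\Delta,\Delta'\in\OO_p\cap K_p^\times$.
\begin{enumerate}
\item[(1)] We have $\tau_\Delta=\tau_{\Delta'}$ if and only if
$\ov{\Delta'/\Delta}\in f_\Delta(\cZ_\Delta)$.
\item[(2)] The map $g\mapsto ge_2$ is a bijection from $H(\tau_\Delta)$ to
$\{z\in\cZ_\Delta:f_\Delta(z)=1\}$.
\item[(3)] We have
$m(\tau_\Delta)=(1-p^{-2})\big/\big(2^\omega\,|N(\Delta)|_p\,
|dD_K|_p^{1/2}\,\nu_\Delta\big)$.
\end{enumerate}
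\end{lemm}

\begin{proof}
Let $z\in\cZ_\Delta$ and $f=f_\Delta(z)$. The vector
$z'=(\ov\Delta/\ov f)\,\sigma z$ is isotropic, lies in $L_p$, and satisfies
$\langle z,z'\rangle=-\frac12$. Since $2\langle\cdot,\cdot\rangle$ is integral on
$L_p$, the plane $\OO_pz'+\OO_pz$ is an orthogonal summand. Choose the generator
$z''$ of its complement so that $g_z=(z',z'',z)$ has determinant $1$. Comparing
Gram determinants gives $h(z'')=1$, so $g_z\in\U(L_p)$.

The involution $g_z^{-1}\sigma g_z$ exchanges $[e_0]$ and $[e_2]$, so its matrix
is $uY_{\Delta''}$ with $N(u)=1$. Its value at $e_2$ and its determinant give
$u/\ov{\Delta''}=\ov f/\ov\Delta$ and
$u^3\Delta''/\ov{\Delta''}=\Delta/\ov\Delta$. Hence
$$
u=f/\ov f\qquad\text{and}\qquad\Delta''=\Delta\,\ov f/f^2 .
$$
The diagonal elements of $\U(L_p)$ multiply the parameter $\Delta''$ by squares
of units, and all such squares occur. Conversely, if $g\in\U(L_p)$ takes
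$Y_{\Delta'}$ to a multiple of $Y_\Delta$, then $f_\Delta\circ g$ is proportional
to $f_{\Delta'}$. The factor is a unit, since both forms are integral and
represent $1$. Thus $z=ge_2\in\cZ_\Delta$, and $g_z^{-1}g$ is diagonal. This
proves (1). It also proves (2), the inverse map being $z\mapsto g_z$.

By (2), the map $g\mapsto[ge_2]$ is $2^\omega$-to-one from $H(\tau_\Delta)$ onto
a set of measure $\nu_\Delta$. It is equivariant, so its Jacobian is constant.
The Lie algebra $\mathfrak{so}(W)$ consists of the matrices
$$
\Xi=\begin{pmatrix}0&2\ov\zeta&t\sd\\\ov\Delta\,\ov\zeta&0&\zeta\\
-N(\Delta)\,t\sd&2\Delta\zeta&0\end{pmatrix},\qquad
\tfrac12\tr\Xi^2=2\Tr(\Delta\zeta^2)+dN(\Delta)\,t^2,
$$
and the differential of our map at the identity is $\Xi\mapsto(\zeta,t)$. The
lattice $\OO_p\times\ZZ_p$ has Gram determinant $4dD_KN(\Delta)^2$, and (3)
follows from \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:local} for $p$ odd]
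If $p$ splits, every ternary lattice is diagonalisable, hence similar to one
given by \eqref{eq:splitform} with $\Delta\in\OO_p$. Its type is trivial if
$n=0$. If $p$ is inert and $\sigma x_0=x_0$, then $\sigma$ preserves $L_p$, and
its type is trivial by Galois descent and \eqref{eq:trivial}. Let $p$ be
ramified, with $\pp$ the prime above it, and assume that $\sigma$ fixes $x_0$ and
its neighbours. Then $\sigma$ induces a linear isometry of $L_p/\pp L_p$ which
fixes every isotropic line, by \eqref{eq:gromov}. This isometry is $\pm1$, and we
may assume that it is $1$ after replacing $Y$ by $-Y$. The vectors $z+\sigma z$
then span $L_p$, and \eqref{eq:trivial} applies again. By Lemma \ref{lem:tree},
every nontrivial type is thus in our list.

Let $n\geq1$ and $z\in\cZ_\Delta$. Modulo a prime dividing $\Delta$, we have
$f_\Delta(z)\equiv z_2^2$. Modulo a prime dividing $\sd$, conjugation is trivial
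and $f_\Delta(z)\equiv(z_2-\Delta z_0)^2$. With Lemma \ref{lem:key} (1), this
shows that the criterion for $\tau_\Delta=\tau_{\Delta'}$ is necessary. It is
sufficient if every prime above $p$ divides $\Delta\sd$. We now compute
$\nu_\Delta$.

If $\eta=0$, every prime above $p$ divides $\Delta$. The lines of $\cZ_\Delta$
form the standard chart, and $\nu_\Delta=1$.

If $\eta\neq0$ and $p$ ramifies, each of the $p+1$ points of the conic
$z_1^2=z_0z_2$ over $\FF_p$ carries measure $1/p$, and $z_2=\Delta z_0$ at
$1+\eta$ of them. Hence $\nu_\Delta=1-\eta/p$.

If $\eta\neq0$ and $p$ splits, we may assume that $p$ divides $\Delta_1$ and not
$\Delta_2$. For $z=(x,y)$, we have
$f_\Delta(z)\equiv(x_2^2,\;y_2^2-2\Delta_2y_1^2)$ modulo $p$. There are $p^2$
points $[x]$ over $\FF_p$ with $x_2\neq0$. For each of them, the solutions $[y]$
of $h(z)=0$ are parametrised by $[y_1:y_2]\in\mathbb P_1(\FF_p)$, and each pair
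$([x],[y])$ carries measure $p^{-3}$. The second component of $f_\Delta$ is a
nonzero square for $\frac{p-\eta}2$ of these solutions, and a nonsquare for as
many. Hence $\nu_\Delta=\frac12(1-\eta/p)$, and the criterion is sufficient in
this case too. Lemma \ref{lem:key} (3) now gives all the masses.

It remains to find $\Theta$. By \cite{Kne}, the spinor norms of a quadratic
$\ZZ_p$-lattice are generated by the products $q(x)q(y)$, where each of $x,y$
lies in a Jordan component and has norm generating its scale. Applied to
\eqref{eq:splitform}, this settles the split case.

Let $p$ be ramified and $\eta\neq0$. We may take $\Delta\in\ZZ_p^\times$. The
lattice $L_p$ is preserved by the reflections in the vectors of unit norm of
$\ZZ_pe_1+\ZZ_p(1,0,\Delta)$, and by the reflection in $\sd\,(1,0,-\Delta)\in W$,
a vector of norm $d\Delta$. Hence $\Theta=\QQ_p^\times$.

Finally, let $p$ be nonsplit and $\eta=0$. By the formula for $g_z$, an element
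of $H(\tau_\Delta)$ is unipotent modulo the prime above $p$, possibly after
multiplication by $\diag(-1,1,-1)$. It then lies in a pro-$p$ subgroup, and has
trivial spinor norm. The spinor norm of $\diag(-1,1,-1)$ is the determinant
$-dN(\Delta)$ of the binary form $\frac12\Tr(\ov\Delta z_0^2)$. This completes
the table, which also shows that the listed types are nontrivial.
\end{proof}

\section{A description of the conjugacy classes}\label{sec:global}

We use two classical theorems. First, a simply connected almost simple
$\QQ$-group with noncompact real points has dense rational points in its group of
points over the finite adeles $\Af$ \cite[Thm.~7.12]{PR}. Second, the Tamagawa
number of $A^\times/\QQ^\times$ is $2$ for every quaternion algebra $A$
\cite[Ch.~III]{Vig}.

\begin{proof}[Proof of Theorem \ref{theo:class}]
The condition $\eps(\tau)=1$ says that the signs $\eps(\tau_p)$ are those of an
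indefinite quaternion algebra $A$ over $\QQ$. It is therefore necessary, and we
assume it. Fix a real form $W$ of $V$ with algebra $A$ and matrix $Y$, and let
$\bH=\SO(W)$. By Lemma \ref{lem:rational}, the correspondence
$g^{-1}W\leftrightarrow gL$ identifies the conjugacy classes with algebra $A$
with the orbits of $K^\times\times\bH(\QQ)$ on the set of lattices $\GU(V)L$.

Let $\mathcal L$ be the orbit of $L$ under $\GU(V\otimes\Af)$. The Steinitz class
$\St(gL)\in\Cl_K$ of $gL\in\mathcal L$ is the class of $\det g$. It is also the
class of $\mu(g)$, since $c(g)$ is an idele of $\QQ$. The morphism $\mu$ has
kernel $\SU(V)$ and a section $\lambda\mapsto\diag(\lambda,\ov\lambda,\lambda)$,
which sends $\OO_p^\times$ into the stabiliser of $L_p$. Strong approximation for
$\SU(V)$ hence gives
$$
\GU(V)L=\{L'\in\mathcal L:\St(L')=1\}.
$$

We define the type of $gL\in\mathcal L$ as that of $g^{-1}W$. By Lemma
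\ref{lem:rational} over $\QQ_p$, there exists $g\in\U(V\otimes\Af)$ such that
$L'=gL$ has type $\tau$. Since $\det(g^{-1}Y\ov g)=\det Y\,(\det g)^{-2}$ and
$\det Y\in K^\times$, we have
$$
\kappa(\tau)=\St(L')\mod\Cl_K^3 .
$$
The lattices of type $\tau$ are the $\mathfrak b\,yL'$, with $\mathfrak b$ a
fractional ideal and $y\in\bH(\Af)$. Their Steinitz class is
$[\mathfrak b]^3\St(L')$. Taking determinants, we see that the stabiliser of
$L'_p$ in $K_p^\times\times\bH(\QQ_p)$ is $\OO_p^\times\times H_p$, where $H_p$
is a copy of $H(\tau_p)$. With $H=\prod_pH_p$, the conjugacy classes of type
$\tau$ are thus parametrised by
\begin{equation}\label{eq:param}
\big\{[\mathfrak b]\in\Cl_K:[\mathfrak b]^3\St(L')=1\big\}\;\times\;
\bH(\QQ)\bs\bH(\Af)/H ,
\end{equation}
and the corresponding groups are $\bH(\QQ)\cap yHy^{-1}$.

The first factor has $|\Cl_K[3]|$ elements if $\kappa(\tau)=1$, and is empty
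otherwise. Since $A$ is indefinite, its reduced norm is onto $\QQ^\times$, and
its norm one group has strong approximation. The spinor norm hence identifies the
second factor with the finite group $\Af^\times/\QQ^\times\Theta$, where $\Theta$
is the group of ideles with components in the $\Theta(\tau_p)$. The quadratic
characters of $\Af^\times/\QQ^\times$ are the $\prod_p(D,\cdot)_p$ with $D>0$
squarefree, so this group has order $|\D(\tau)|$.

The fibres of the spinor norm cut $\bH(\QQ)\bs(\bH(\RR)\times\bH(\Af))$ into
$|\D(\tau)|$ pieces of equal Tamagawa volume. By \eqref{eq:vol}, every group
$\Ga=\bH(\QQ)\cap yHy^{-1}$ therefore satisfies
$$
\operatorname{vol}(\Ga\bs\bH(\RR))\cdot\frac{6}{\pi^2\,m(\tau)}
=\frac2{|\D(\tau)|}\;.
$$
The group $\bH(\RR)\simeq\PGL_2(\RR)$ is the isometry group of the $\RR$-plane,
and its Haar measure does not depend on $W$. So the coarea of $\Ga$ is
$C\,m(\tau)/|\D(\tau)|$ for an absolute constant $C$. For $Y=I_3$, the group is
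$\PGL_2(\ZZ)$ and $m(\tau)=|\D(\tau)|=1$. Hence $C=\pi/6$.
\end{proof}

\section{Counting $\RR$-Fuchsian subgroups}\label{sec:count}

Our Dirichlet series behave like $\zeta_K(s)^{2^{s+1}}$ or $\zeta_K(s)^{2^s}$,
which are not meromorphic at $s=1$. We use the following simple form of the
Selberg--Delange contour argument.

\begin{lemm}\label{lem:tauber}
Let $\Phi(s)=\sum_jm_j^{-s}$, with $m_j>0$, converge for $\Re s>1$ and extend
continuously to $\{\Re s\geq1\}-\{1\}$. Assume that $\Phi(s)=O(|s|^{1/2})$ for
$1\leq\Re s\leq2$ and $|\Im s|\geq1$, and that $(s-1)^k\Phi(s)\to c>0$ as $s\to1$
with $\Re s\geq1$, for an integer $k\geq2$. Then
$n(T)=|\{j:m_j\leq T\}|\sim c\,T(\log T)^{k-1}/(k-1)!$.
\end{lemm}

\begin{proof}
We have $\int_0^Tn(u)\,du=\frac1{2\pi i}\int_{\Re s=2}\Phi(s)
\frac{T^{s+1}}{s(s+1)}\,ds$. Move the contour to the line $\Re s=1$, indented to
the right of $1$ by a half-circle of radius $1/\log T$. The part with
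$|\Im s|\geq1$ contributes $O(T^2)$. On the rest, put $s=1+u/\log T$. By
dominated convergence and the formula
$\frac1{2\pi i}\int e^uu^{-k}du=\frac1{(k-1)!}$, the integral is asymptotic to
$\frac c2T^2(\log T)^{k-1}/(k-1)!$. The result follows since $n$ is
nondecreasing.
\end{proof}

We treat the two claims of Theorem \ref{theo:count} together. For the first one,
let $k=4$, $\beta=\frac12$ and $\cS_p=\T_p$. For the second one, let $k=2$,
$\beta=1$, and let $\cS_p$ be the set of types with the sign of $A$ at $p$, which
is nonempty by Lemma \ref{lem:rational}. Let $\cS$ be the set of global types
with $\tau_p\in\cS_p$ for all $p$, and let $\psi(T)=T(\log T)^{k-1}/(k-1)!$.

A type at an odd prime is {\it deep} if it belongs to one of the last two rows of
the table in Theorem \ref{theo:local}. Let $m^*=m/2$ for the deep types and
$m^*=m$ for the others, and extend $m^*$ multiplicatively to global types. Deep
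types have $n\geq2$, so that
\begin{equation}\label{eq:deep}
m^*(\tau)\geq1\ \text{ if $\tau$ is deep},\qquad
\sum_{\tau\in\T_p\text{ deep}}m^*(\tau)^{-1}\leq C_0\,p^{-2}
\end{equation}
for an absolute constant $C_0$.

\begin{lemm}\label{lem:types}
(1) The number of $\tau\in\cS$ with $\eps(\tau)=1$, $\kappa(\tau)=1$ and
$m(\tau)\leq T$ is asymptotic to
$$
\frac{\beta\,\psi(T)}{|\Cl_K[3]|}\prod_p\Big(1-\frac1p\Big)^k
\sum_{\tau\in\cS_p}\frac1{m(\tau)}\;.
$$
(2) Let $\cS'_p\subset\T_p$ be nonempty, and equal to $\cS_p$ for almost all $p$.
The number of global types with all $\tau_p\in\cS'_p$ and $m^*(\tau)\leq T$ is
asymptotic to $\psi(T)\prod_p(1-\frac1p)^k\sum_{\tau\in\cS'_p}m^*(\tau)^{-1}$.
\end{lemm}

\begin{proof}
The Dirichlet series of the types in (1) is
$\beta\,|\Cl_K[3]|^{-1}\sum_{i,\chi}\Phi_{i,\chi}$, where
$$
\Phi_{i,\chi}(s)=\prod_p\sum_{\tau\in\cS_p}
\eps(\tau)^i\,\chi(\kappa(\tau))\,m(\tau)^{-s}.
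$$
Here $\chi$ ranges over the characters of $\Cl_K/\Cl_K^3$, while $i\in\{0,1\}$ if
$k=4$ and $i=0$ if $k=2$. By Theorem \ref{theo:local}, each factor converges
absolutely for $\Re s>0$.

Let $1\leq\Re s\leq2$, and let $p$ be large. The types with $n\geq2$ contribute
$O(p^{-2})$. Types with $n=1$ exist only if $p$ splits. There are then two of
them for each prime $\pp$ above $p$, with signs $\pm1$ by \eqref{eq:sign}, masses
$\frac{p\pm1}2$ and cubic class $[\pp/\ov\pp]=[\pp]^2$. The factor at $p$ of
$\Phi_{0,\chi}$ is therefore
$$
1+k\,2^{s-1}\sum_{N\pp=p}\chi^2(\pp)\,p^{-s}
+O\big(p^{-1}\min(1,|s|/p)\big).
$$
For $\Phi_{1,\chi}$, the same holds without the middle term. Hence
$$
\Phi_{0,\chi}(s)=L(s,\chi^2)^{k2^{s-1}}G_\chi(s),
$$
where $L(s,\chi^2)$ is the Hecke $L$-function, and where $G_\chi$ and
$\Phi_{1,\chi}$ are continuous on the closed strip and bounded by a power of
$\log(2+|s|)$, up to a constant.

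The functions $L(s,\chi^2)$ do not vanish on $\Re s\geq1$, and satisfy
$\log L(s,\chi^2)=O(\log\log(10+|s|))$ there when $|\Im s|\geq1$. This classical
bound follows by partial summation from Landau's prime ideal theorem for ideal
classes, with error term $O(xe^{-c\sqrt{\log x}})$. Only the term with $i=0$ and
$\chi=1$ is unbounded near $s=1$. Since $(2^{s-1}-1)\log(s-1)\to0$, the function
$(s-1)^k\Phi_{0,1}(s)$ tends to $\rho^kG_1(1)>0$, where
$\rho=\prod_p\big(1-(\frac{D_K}p)p^{-1}\big)^{-1}$ is the residue of $\zeta_K$.
This limit is the Euler product in (1), and Lemma \ref{lem:tauber} applies. The
proof of (2) is the same, with only the term $i=0$, $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
Let $T=6X/\pi$. If $|\D(\tau)|$ were always $1$, the asymptotic formulas would
follow from Theorem \ref{theo:class} and Lemma \ref{lem:types} (1). We show that
the other types are negligible.

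If $D\in\D(\tau)$ and if an odd prime $p$ divides $D$, then $\Theta(\tau_p)$ does
not contain $\ZZ_p^\times$, so $\tau_p$ is deep. Hence
$m(\tau)/|\D(\tau)|\geq m^*(\tau)/2$. The error made by replacing $|\D(\tau)|$
by $1$ is thus at most $2\,|\Cl_K[3]|\sum_{D>1}E_D(T)$, where $D$ is squarefree
and
$$
E_D(T)=|\{\tau\in\cS:D\in\D(\tau),\ m^*(\tau)\leq2T\}|.
$$
Fix the components of $\tau$ at the odd prime factors of $D$, and count the
remaining components by Lemma \ref{lem:types} (2), applied to the sets $\cS_p$
with the trivial type added. Summing with \eqref{eq:deep}, we get
$$
E_D(T)\ll\psi(T)\prod_{p\mid D,\ p\neq2}C_0\,p^{-2}
$$
uniformly in $D$ and $T\geq2$. These products are summable over $D$. It therefore
suffices to prove that $E_D(T)=o(\psi(T))$ for each $D>1$.

Let $P$ be the set of odd primes which split in $K$ and satisfy $(\frac Dp)=-1$.
Since $\QQ(\sqrt D)$ is real and $K$ is not, $\sum_{p\in P}1/p$ diverges. Types
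with $n=1$ have $\Theta=\QQ_p^\times$, so they cannot occur at $p\in P$ if
$D\in\D(\tau)$. Removing them from $\cS_p$, for $p$ large, multiplies the
constant of Lemma \ref{lem:types} (2) by $1-k/p+O(p^{-2})$. Doing so for more and
more primes of $P$ shows that $E_D(T)/\psi(T)\to0$.

Finally we compute $Z_p$. Let $p$ be odd. If $p$ does not split, there are two
types for each $n\geq1$ (for each even $n\geq2$ if $p$ is inert). If $p$ splits,
let $a,b$ be the valuations of $\Delta_1,\Delta_2$, so that $n=a+b$. There are
two types if exactly one of $a,b$ is positive, and four if both are. The inverse
masses add up to $4p^{-n}/(1-p^{-2})$ for each set of two types, and to
$16p^{-n}/(1-p^{-2})$ for each set of four. Summing the geometric series gives
the stated values. The values of $Z_2$ are computed in the Appendix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:intro}]
The first claim follows from Theorem \ref{theo:count}. The group
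$\Ga_{K,\Delta}$ has type $\tau_\Delta$ at every prime. By Theorem
\ref{theo:local}, and by Lemma \ref{lem:key} (3) at $p=2$, we have
$\sum_{\Delta\in\OO_K-\{0\}}m^*(\tau_\Delta)^{-s}\ll\zeta_K(s)^{2^s}$ for
$1<s\leq2$. Taking $s=1+1/\log X$, we see that only $O(X(\log X)^2)$ of these
groups have coarea at most $X$.
\end{proof}

\appendix
\section{Details on the prime $2$}

We say that $\Delta\in\OO_2\cap K_2^\times$ and its type $\tau_\Delta$ are
{\it regular} if every prime above $2$ divides $\Delta\sd$. In this case, let
$n=v_2(dN(\Delta))$, and let $r=2^i$, where $i$ is the number of primes $\pp$
above $2$ with $v_\pp(\Delta\sd)\leq v_\pp(2)$.

\begin{prop}\label{prop:reg}
Two regular elements $\Delta,\Delta'$ have the same type if and only if
$\Delta'/\Delta$ is a unit which is a square modulo $2\ov\Delta\sd$ and
$\eps(\tau_\Delta)=\eps(\tau_{\Delta'})$. The regular types with a given ideal
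$\Delta\OO_2$ are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
&2\text{ split}&2\text{ inert}&2\text{ ramified}\\\hline
\text{number of types}&16/r&8/r&8/r\\
\text{mass}&3\cdot2^{n-4}r&3\cdot2^{n-3}r&3\cdot2^{n-2}r\\\hline
\sum1/m\text{ over all regular types}&100/3&28/9&14/3
\end{array}
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, it suffices to show that the lines of $\cZ_\Delta$ have
total measure $1$, and that $\ov{f_\Delta}$ is equidistributed on them among $r$
square classes, which are those allowed by the statement. Unless $\Delta$ is a
unit, these lines form the standard chart.

Let $2$ be unramified, so that $\Delta\in2\OO_2$. Then
$f_\Delta(w,\zeta,1)=1+4\xi$ with $\xi=-\frac\Delta2\zeta^2+N(\frac\Delta2)w^2$.
Modulo $2$, the variable $w\equiv N(\zeta)+t$ is independent of $\zeta$, so $\xi$
is equidistributed among the multiples of $\Delta/2$. At each prime above $2$,
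the square class of $1+4\xi$ is given by the trace to $\FF_2$ of the residue of
$\xi$. This proves the claim, the condition on signs being automatic.

Let $2$ be ramified, so that $\OO_2=\ZZ_2[\sd]$, and let $U_j=1+\pp^j$. Recall
that $U_5$ consists of squares, that $U_3/U_5$ injects into the square classes,
and that $5$ generates $U_4/U_5$. Let $y$ and $y'$ be the coefficients of $\sd$
in $\zeta$ and $\Delta$. Then
$$
f_\Delta(w,\zeta,1)=(1-\Delta w)^2+2\Delta\sd\;(t-2y\zeta-y'w^2).
$$
The last factor is congruent modulo $\pp$ to one of $t$, $\zeta$, $t+\zeta$.
Hence, up to squares, $f_\Delta$ takes its values in $U_{n+2}$ and is
equidistributed in $U_{n+2}/U_{n+3}$.

The same holds if $\Delta$ is a unit, in which case $d$ is even and $n=1$.
Indeed, the lines of $\cZ_\Delta$ then form the half $\zeta\in\pp$ of the chart,
where the last factor is congruent to $t$, together with its image under $Y_1$.
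On this image, we use $f_\Delta(1,\zeta,w)=N(\Delta)f_{1/\ov\Delta}(w,\zeta,1)$
and $N(\Delta)\in\Delta^2U_3$.

This proves the claim if $n\geq2$. If $n=1$, multiplying the parameter by $5$
changes the sign, by \eqref{eq:sign}. So each coset of $U_4$ in $U_3$ contains
exactly one square class which preserves the sign, and the claim follows.
\end{proof}

We need the classical list of ternary lattices over $\ZZ_2$. Such a lattice $M$
has {\it gaps} $(a,b)$ if its Jordan exponents are $0,a,a+b$ up to a shift, with
$a,b\geq0$. Its mass is that of $\SO(M)$. The following is the ternary case of
the $2$-adic classification \cite[Ch.~15, \S7]{CS} and of the mass formula
\cite{CSmass}. Our masses are $6$ times the $2$-adic masses of \cite{CSmass}.
\begin{itemize}
\item The similarity classes with gaps $(0,0)$ are $\langle1,1,1\rangle$ and
$\langle1,1,-1\rangle$, with masses $\frac12$ and $\frac32$.
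\item For $b\geq1$, the sixteen forms $\langle1,2^au,2^{a+b}u'\rangle$ with
$u,u'\in\{1,3,5,7\}$ fall into similarity classes whose sizes $\ell$ are given
below, where $j\times\ell$ means $j$ classes of size $\ell$. A class of size
$\ell$ has mass $3\cdot2^{a+b-5}\ell$.
$$
\begin{array}{c|cccc}
&a=0&a=1&a=2&a\geq3\\\hline
b=1&2\times8&2\times8&4\times4&8\times2\\
b=2&2\times4,\ 1\times8&4\times4&4\times4&8\times2\\
b\geq3&4\times2,\ 2\times4&8\times2&8\times2&16\times1
\end{array}
$$
\item The other classes with $b\geq1$ are $P_\pm\perp\langle2^b\rangle$, where
$P_+=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$ and
$P_-=\big(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\big)$. They coincide for
$b=1$, with mass $1$. For $b\geq2$, their masses are $3\cdot2^{b-3}$ and
$2^{b-3}$.
\end{itemize}

\begin{prop}\label{prop:inert}
If $2$ is inert, there are three nonregular types, with masses
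$1,\frac32,\frac32$. Hence $Z_2=\frac{28}9+\frac73=\frac{49}9$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tree}, a type is nonregular if and only if $\sigma L_2=L_2$. By
Galois descent, this means that $L_2=\OO_2\otimes M$ with $M=W\cap L_2$. Such a
type amounts to the similarity class of $M$, which has gaps $(0,1)$, and its
group is $\SO(M)$. All three classes occur, since Hermitian lattices over an
unramified extension are classified by their Jordan exponents \cite{Jac}.
\end{proof}

\begin{prop}\label{prop:ram}
If $2$ ramifies, there are eight nonregular types. Five have sign $1$, with
masses $1,3,\frac32,\frac32,\frac32$, and three have sign $-1$, with masses
$\frac12,\frac32,\frac32$. Hence $Z_2=\frac{14}3+\frac{20}3=\frac{34}3$.
\end{prop}

\begin{proof}
The tree is trivalent. Let $e=v(\sd)\in\{0,1\}$. We fix $W$ and let the vertex
vary. Call a vertex {\it special} if it lies in the orbit of $x_0$ and if
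$\sigma$ fixes the ball of radius $e$ around it. By Lemmas \ref{lem:rational} and
\ref{lem:tree}, the nonregular types with the sign of $W$ are the
$\SO(W)$-orbits of special vertices, and their groups are the stabilisers.

We use the model $h'(z)=N(z_0)+N(z_1)\pm N(z_2)$ with $W=\QQ_2^3$. The odd
unimodular lattice $(\OO_2^3,h')$ is the sum of a hyperbolic plane and a line.
Indeed, a primitive isotropic vector pairs to $1$ with a second vector. This one
can be given even norm by adding, if necessary, a generator of the orthogonal
complement of the two, and can then be made isotropic. Hence the sublattice of
vectors with even norm is isometric to $(L_2,2uh)$ for some $u\in\ZZ_2^\times$.
Let $c$ be the corresponding vertex. By \eqref{eq:gromov}, the rays from $c$ to
two primitive isotropic vectors of $\OO_2^3$ share a segment whose length is the
valuation of their Hermitian product.

Such a vector $z$ has exactly one nonunit coordinate $z_j$. We scale it so that
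the other two are $1$ and $s$. Two such vectors have a unit product if their
indices $j$ differ, and a product congruent to $1+ss'$ modulo $2$ otherwise. So
the neighbours of $c$ are labelled by $j\in\{0,1,2\}$, and the six vertices at
distance $2$ by the pairs $(j,\,s\bmod2)$.

Let $y_i$ be the coefficient of $\sd$ in $z_i$. The part of the ray from $c$ to
$[z]$ fixed by $\sigma$ has length
$$
v\Big(\sum\pm z_i^2\Big)=v\Big(\sum\pm z_i(z_i-\ov{z_i})\Big)
=e+2+v\Big(\sum\pm y_iz_i\Big).
$$
Hence $c$ and the six vertices at distance $2$ are special. If
$s\not\equiv1\bmod2$, this length is $e+2$. Suppose that $s\equiv1\bmod2$ and
that the two unit coordinates carry the same sign in $h'$. Then
$N(z_j)\equiv2\bmod4$, so $v(z_j)=1$, $y_j$ is odd, and the length is $e+3$. In
these two cases, the ray contains no further special vertex.

For the sign $+$ in $h'$, where $W$ is anisotropic, this covers all rays. The
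fixed set of $\sigma$ is a finite tree with centre $c$, so $\SO(W)$ fixes $c$,
which gives the mass $\frac12$. The cyclic permutations of the coordinates act
transitively on the labels $j$, while the two classes of $s$ are distinguished by
the lengths above. This gives two more orbits, whose stabilisers have index $3$.

For the sign $-$, let $\mathcal B_0$ be the union of the geodesics joining
isotropic lines of $W$. In the model $Y=I_3$, these lines are the $[a^2:ab:b^2]$,
and $2\langle z,z'\rangle=-(ab'-a'b)^2$. So $\mathcal B_0$ is the tree of
$\SO(W)=\PGL_2(\QQ_2)$ with every edge cut into four, and its branch points lie
in the orbit of $x_0$. The vertex $c$ lies on the geodesic from $[0:1:1]$ to
$[1:0:1]$, and its neighbour $j=2$ is not in $\mathcal B_0$. Hence $c$ is the
midpoint of an edge of the tree of $\PGL_2(\QQ_2)$, with endpoints $(0,1)$ and
$(1,1)$.

Every vertex can be moved by $\SO(W)$ so as to project to this edge. It does not
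then lie strictly beyond an endpoint, since all neighbours of the endpoints are
in $\mathcal B_0$. So every special vertex is equivalent to one of our seven. The
stabiliser of $c$ is the normaliser of an Iwahori subgroup, with mass $\frac32$.
It exchanges $j=0$ and $j=1$, and fixes each of the two vertices $(2,s)$, since
they are distinguished by the lengths above. We obtain five orbits. Those of $c$
and of the two $(2,s)$ have mass $\frac32$. That of $(0,1)$ has group
$\PGL_2(\ZZ_2)$. That of $(0,s)$ with $s\not\equiv1$ has an Iwahori group, of
mass $3$.
\end{proof}

Assume finally that $2$ splits. By Section \ref{sec:local}, a type is a
similarity class of pairs $M\subset M^+$ of ternary lattices with index $2$.
Equivalently, it is a class of pairs $(M,x)$ with $x\in M/2M$ nonzero. Its group
is the stabiliser of $x$ in $\SO(M)$, so its mass is the mass of $M$ times the
size of the orbit of $x$. Passing to dual lattices is an involution on types
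which preserves their groups. We denote by $q$ the quadratic form of $M$.

\begin{prop}\label{prop:split}
If $2$ splits, the nonregular types are the following ones and their duals.
\begin{enumerate}
\item[(i)] $M$ has gaps $(a,b)$ with $b\geq1$, and $x$ generates its last Jordan
component modulo $2$. This class $x$ is fixed by $\SO(M)$.
\item[(ii)] $M=B\perp\langle2^bu\rangle$, with $B$ unimodular, $u$ a unit and
$b\geq0$, and $x$ has even norm and is not in the radical of $M/2M$. The orbits
of such classes $x$ are the level sets of $q(x)$ modulo $4$, except when $b=2$
and $B$ is odd, where the two classes $x$ are both fixed.
\end{enumerate}
This list and its dual overlap only in the three types (i) with $(a,b)=(0,1)$. We
have $Z_2=151$.
\end{prop}

\begin{proof}
Take a basis of $M$ in which $e_1$ lifts $x$. Apply the usual Jordan splitting
algorithm over $\ZZ_2[\sqrt2]$ to $(e_0,e_1/\sqrt2,e_2)$. The orthogonal
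projections used are defined over $\QQ_2$, so they give bases of $M$ in which
$e_1$ still lifts $x$. There are two outcomes.

In the first one, $e_1$ is orthogonal to $e_0$ and $e_2$. Let $s_2\leq s_0$ be
the Jordan exponents of the plane spanned by $e_0,e_2$, and let
$s_1=v_2(q(e_1))-1$. The exponents of $M$ and $M^+$ are $\{s_0,s_1+1,s_2\}$ and
$\{s_0,s_1-1,s_2\}$. In the second one, after scaling, $e_1$ has even norm and
belongs to a basis of a unimodular plane $B$ which splits off. The exponents of
$M$ and $M^+$ are $\{0,0,b\}$ and $\{-1,-1,b\}$ for some $b\in\ZZ$.

The type therefore determines the outcome, as well as $b$, or the $s_i$ up to a
common shift. Duality negates the $s_i$ and changes $b$ into $-1-b$. By
\eqref{eq:splitform}, the regular types are those with $s_2<s_1<s_0$. The case
$s_1\geq s_0$ is (i), and the case $s_1\leq s_2$ is its dual; both hold exactly
when $s_0=s_1=s_2$. The case $b\geq0$ is (ii), and the case $b<0$ is its dual.

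Let us find the orbits in (ii). Note that $q(x)$ is well defined modulo $4$. If
$b=0$, signed permutations of the coordinates are transitive on its level sets.
If $b=1$ and $B$ is odd, the level sets are singletons. If $b=1$ and $B$ is even,
they are the two orbits of size $3$ of $\PGL_2(\FF_2)$.

Let $b\geq2$ and write $M=B\perp\ZZ_2e_0$. For a linear form $\phi:B\to\ZZ_2$,
let $B_\phi=\{y+\phi(y)e_0:y\in B\}$. If $B$ is even or $b\geq3$, Hensel's lemma
gives an isometry $B\to B_\phi$ congruent modulo $2$ to $y\mapsto y+\phi(y)e_0$.
It extends to $M$, since the complements have rank one and the same determinant.
So $x$ and $x+e_0$ are equivalent. Moreover, the orthogonal groups of $P_\pm$ are
transitive on the nonzero classes with a given norm modulo $4$, and an odd $B$
has only one nonzero class of even norm.

If $b=2$ and $B$ is odd, let $\phi$ be a coordinate in an orthogonal basis of
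$B$. Then $\det B_\phi=5\det B$ modulo squares, and the nonzero classes of even
norm in $B$ and $B_\phi$ are $x$ and $x+e_0$. As $M^+$ has exponents $-1,-1,2$,
the determinant of its binary Jordan component is an invariant. Hence $x$ and
$x+e_0$ are not equivalent.

We now sum the inverse masses. In (i), the diagonal lattices give $\frac{121}3$
and the others $\frac{19}3$, and the overlap with the dual list gives $\frac73$.
In (ii), we have
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
&\text{orbit sizes}&\sum1/m\\\hline
\langle1,1,1\rangle;\ \ \langle1,1,-1\rangle&3;\ \ 2,1&5/3\\
b=1,\ B\text{ even}&3,3&2/3\\
b\geq2,\ B=P_+;\ \ B=P_-&4,2;\ \ 6&5/3\\
b=1,\ B\text{ odd}&1,1&8/3\\
b=2,\ B\text{ odd}&1,1&10/3\\
b\geq3,\ B\text{ odd}&2&10/3
\end{array}
$$
with total $\frac{40}3$. Therefore
$Z_2=\frac{100}3+2\cdot\frac{140}3-\frac73+2\cdot\frac{40}3=151$.
\end{proof}

\end{document}
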